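\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\TT{\mathcal{T}}
\newcommand\eps{\varepsilon}
\newcommand\ldim{\underline{\dim}_B\,}
\newcommand\udim{\overline{\dim}_B\,}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\vol{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{On the dimension triples of self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banaji has recently shown that the box dimension of a self-affine set need not exist, and has asked which triples $(h,\ell,u)$ can be the Hausdorff, lower box and upper box dimensions of a self-affine set in $\RR^d$. We answer this question asymptotically in $d$. Our main result is that every triple with $0<h<\ell<u\leq d-52d^2/(h\ell)$ is attained exactly, by a diagonal system satisfying the strong separation condition. This covers all but a proportion $O(d^{-1}\log^2 d)$ of the triples allowed by the trivial inequalities. In particular, the ratio $u/\ell$ is unbounded. In the opposite direction, we show that $u\leq 4\ell$ when the maps have a common linear part, and that for a class of diagonal systems containing all of our examples, the box dimension exists whenever $h<1$. The threshold $1$ is sharp.

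\bigskip
{\it AMS 2020 subject classification}: 28A80 (primary), 28A78, 37C45 (secondary)

\bigskip
{\it Key words and phrases}: Self-affine set, box dimension, Hausdorff dimension, exact overlaps, strong separation condition.
\end{abstract}

\section{Introduction and main results}

A nonempty compact set $F\subset\RR^d$ is {\em self-affine} if $F=\bigcup_\iota\phi_\iota(F)$ for a finite system of invertible affine contractions $\phi_\iota$. The system is {\em strongly separated} if this union is disjoint. Write $N_m(F)$ for the least number of cubes of side $2^{-m}$ needed to cover $F$. The lower and upper box dimensions $\ldim F$ and $\udim F$ are the lower and upper limits of $m^{-1}\log N_m(F)$, where all logarithms are to base 2. We call
\begin{equation*}
\big(\dim_H F,\ \ldim F,\ \udim F\big)
\end{equation*}
the {\em dimension triple} of $F$, and let $\TT_d$ denote the set of dimension triples of self-affine sets in $\RR^d$. Clearly $\TT_d$ is contained in the simplex
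\begin{equation*}
\Delta_d:=\{(h,\ell,u): 0\leq h\leq \ell\leq u\leq d\}.
\end{equation*}

For self-similar sets the three dimensions agree, by a theorem of Falconer \cite{Falconer89}. The carpets of Bedford \cite{Bedford} and McMullen \cite{McMullen} show that $h<\ell$ is possible for self-affine sets, but it was long conjectured that $\ell=u$ always. Jurga \cite{Jurga} showed that this can fail for sub-self-affine sets, and Banaji \cite{Banaji} has now disproved the conjecture itself. He constructs a self-affine set in $\RR^3$, generated by maps with a common diagonal linear part, for which
\begin{equation*}
h<2.2, \qquad 2.25\leq\ell\leq 2.45, \qquad u\geq 2.5,
\end{equation*}
and he derives strongly separated examples for $d\geq 4$. He then poses the problem of characterizing $\TT_d$ \cite[Open Problem 1.6]{Banaji}.

Since the gap in this example is small, one might expect a weakened form of the conjecture to survive. Our main result shows that, for large $d$, the three dimensions can be prescribed almost freely.

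\begin{theorem} \label{thm:main}
Let $d\in\NN$, and suppose that
\begin{equation} \label{eq:main}
0<h<\ell<u\leq d-\frac{52d^2}{h\ell}.
\end{equation}
Then $(h,\ell,u)$ is the dimension triple of a strongly separated self-affine set in $\RR^d$. Consequently, $\Delta_d\backslash\TT_d$ is contained in a set of volume $O(d^{-1}\log^2 d)\vol(\Delta_d)$.
\end{theorem}

For instance, taking $h=d^{2/3}$ and $\ell=2h$ gives, for large $d$, a self-affine set in $\RR^d$ whose two box dimensions differ by $d-28d^{2/3}$.

Theorem \ref{thm:main} will be deduced from a more precise statement. Call a system {\em lattice diagonal} if there are numbers $r_1,\dots,r_d\in(0,1)$ such that each of its maps has linear part $\operatorname{diag}(r_1^{g_1},\dots,r_d^{g_d})$, where the positive integers $g_j$ may depend on the map.

\begin{theorem} \label{thm:realize}
Let $h<\ell<u$, let $n$ and $L$ be integers with $2\leq n<h$ and $L\geq 1$, and put $k:=n+\lceil \ell-h\rceil-1$. If
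\begin{equation} \label{eq:realize}
u-\ell<(n-1)k\big(1-(1-1/k)^L\big),
\end{equation}
then for each $d\geq \ell+nL+4$ there is a strongly separated lattice diagonal system on $\RR^d$ whose attractor has dimension triple $(h,\ell,u)$.
\end{theorem}

Choosing $n=\lceil h\rceil-1$ and $L$ large, we obtain a result in which the ambient dimension plays no role. It shows that $u$ can be almost as large as $\ell^2$.

\begin{corollary} \label{cor:free}
If $2<h<\ell<u<\ell+(h-2)(\ell-2)$, then $(h,\ell,u)\in\TT_d$ for all sufficiently large $d$.
\end{corollary}

We also prove two restrictions. The first shows that many of these triples cannot be reached by systems of the kind used in \cite{Banaji}.

\begin{proposition} \label{prop:common}
If the maps generating $F$ have a common linear part, then $\udim F\leq 4\,\ldim F$.
\end{proposition}

The second shows that, for lattice diagonal systems, some lower bound on $h$ is unavoidable however large $d$ may be.

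\begin{theorem} \label{thm:threshold}
\begin{enumerate}[(i)]
\item If $F$ is the attractor of a lattice diagonal system and $\dim_H F<1$, then $\ldim F=\udim F$.
\item For each $\delta>0$ there is a lattice diagonal system whose attractor $F$ satisfies $\dim_H F<1+\delta$ and $\ldim F<\udim F$.
\end{enumerate}
\end{theorem}

Part (i) uses the recent entropy-rate formula for self-similar measures on the line \cite{OpenAI}. The other results do not depend on it.

We take from \cite{Banaji} the use of Liouville-type parameters in the translations, which make many cylinders coincide at some scales and separate at others, as well as the use of an extra coordinate to obtain strong separation. Letting the frequencies of the maps vary with the scale is familiar from the work of Das and Simmons \cite{DS}. The new ingredient is an arrangement of the coordinates in levels, in which the maps that fill one level damage all later levels. At a favorable scale, one short run of maps fills all $n$ coordinates of a level. At an unfavorable scale, each coordinate needs a run of its own, so the damage is $n$ times as great. This difference accumulates from level to level.

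Our results do not determine $\TT_d$ completely. They leave out a layer near the boundary of $\Delta_d$, and Theorems \ref{thm:main} and \ref{thm:realize} say nothing for small values such as $d=2$ or $3$. The following questions concern what remains.

\begin{question}
Is there an absolute constant $C$ such that $u\leq C(1+h)\ell$ for every self-affine set? By Corollary \ref{cor:free}, such a bound would be optimal up to the value of $C$.
\end{question}

\begin{question}
Does Theorem \ref{thm:threshold}(i) hold for all self-affine sets?
\end{question}

\begin{question}
Is there a self-affine set with $h=\ell<u$?
\end{question}

Section \ref{sec:prelim} collects the facts we need and contains the proof of Proposition \ref{prop:common}. The main construction and the proofs of Theorems \ref{thm:main} and \ref{thm:realize} are in Section \ref{sec:main}. Theorem \ref{thm:threshold} is proved in Section \ref{sec:threshold}.

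\section{Preliminaries} \label{sec:prelim}

We write $x_+:=\max\{x,0\}$, and $\phi_w:=\phi_{w_1}\circ\dots\circ\phi_{w_s}$ for a word $w=w_1\cdots w_s$. The following standard facts hold for each of the three dimensions; see \cite{FalconerBook}. A H\"older map of exponent $\gamma$ multiplies the dimension of a set by at most $1/\gamma$. If $F$ and $E$ are compact and $\dim_H E=\udim E=e$, then the dimension of $F\times E$ is that of $F$ plus $e$.

We also use the Poincar\'e--Miranda theorem: if $\Phi_1,\Phi_2$ are continuous on $[-1,1]^2$, and $\Phi_j$ is negative on the side $x_j=-1$ and positive on the side $x_j=1$ for $j=1,2$, then $\Phi_1$ and $\Phi_2$ have a common zero.

The next theorem is the homogeneous case of the main result of \cite{OpenAI}; see also Kittle and Kogler \cite{KK}. Here $H$ denotes Shannon entropy.

\begin{theorem}[\cite{OpenAI}] \label{thm:entropy}
Let $0<\lambda<1$, let $\xi_0,\xi_1,\dots$ be independent, identically distributed real random variables taking finitely many values, and let $\mu$ be the law of $\sum_{l\geq 0}\xi_l\lambda^l$. Then
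\begin{equation*}
\dim_H\mu=\min\left\{1,\ \frac{1}{\log(1/\lambda)}\lim_{M\to\infty}\frac1M H\Big(\sum_{l<M}\xi_l\lambda^l\Big)\right\}.
\end{equation*}
\end{theorem}

The following lemma is a variant of the counting argument with algebraic conjugates that goes back to Garsia \cite{Garsia}.

\begin{lemma} \label{lem:junction}
Let $0<r<1$ and let $A\subset\RR$ be finite. There is a constant $C$ such that, for each $N\in\NN$, at most $CN^C$ real numbers $z$ can be written both as $\sum_{l=1}^N a_lr^{-l}$ and as a finite sum $\sum_{l\geq 0}a_l'r^l$ with all $a_l,a_l'\in A$.
\end{lemma}

\begin{proof}
Choose a basis of the span of $A$ over $\QQ(r)$. It suffices to count the possible values of each coordinate $z'$ of $z$ in this basis.

If $r$ is transcendental, scale the basis so that the elements of $A$ have coordinates in $\ZZ[r]$. Then $z'$ is a Laurent polynomial in $r$ with bounded integer coefficients. Its exponents are bounded above by the first representation and are nonnegative by the second. So $z'$ takes boundedly many values.

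If $r$ is algebraic, scale the basis so that the coordinates of the elements of $A$ are algebraic integers. At a place $v$ of $\QQ(r)$, use the first representation if $|r|_v\geq 1$ and the second otherwise. This gives $|z'|_v\leq 1$ at all finite places and $|z'|_v=O(N)$ at all infinite places. Thus $z'$ is an algebraic integer in $\QQ(r)$ whose conjugates are all $O(N)$, and there are only polynomially many of these.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:common}]
Let $A$ be the common linear part. Decompose $\RR^d=\bigoplus_s V_s$, where $V_s$ is the $A$-invariant subspace belonging to the eigenvalues $\lambda$ with $2^{-s-1}\leq-\log|\lambda|<2^{-s}$, and $s$ runs over the finitely many integers with $V_s\neq\{0\}$. The projection $F_s$ of $F$ to $V_s$ is the attractor of the projected system.

Fix $\eps>0$ and a large $m$, and put $l_s:=\lceil 2^{s+1}(1+\eps)m\rceil$. The cylinders of $F_s$ of depth $l_s$ have diameter less than $2^{-m-2}$. Truncating codings of the points of a maximal $2^{-m}$-separated subset of $F_s$, we get a set $S_s$ of words of length $l_s$ whose cylinders in $F_s$ are at least $2^{-m-1}$ apart. Moreover, $\sum_s\log\#S_s\geq\log N_m(F)-O(1)$.

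For large $M$, consider the codings which, for each $s$, carry $\lfloor 2^{s-1}M/l_s\rfloor-1$ consecutive words from $S_s$ at fixed positions inside $(2^{s-1}M,2^sM]$, and carry a fixed letter everywhere else. Suppose two such codings first differ in a word from $S_s$. Since $\|(A|_{V_s})^{-j}\|=O(2^{M})$ for $j\leq 2^sM$, the corresponding points are at distance at least a constant times $2^{-m-M}$. Letting $M\to\infty$ gives
\begin{equation*}
\ldim F\geq\sum_s\frac{2^{s-1}\log\#S_s}{l_s}\geq\frac{\log N_m(F)-O(1)}{4(1+2\eps)m}.
\end{equation*}
Now take the upper limit in $m$, and let $\eps\to 0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:realize}} \label{sec:main}

\subsection{The construction}

Fix integers $k\geq n\geq 2$ and $L\geq 1$, and a rational number $c\in[1/k,n/k]$. Put
\begin{equation} \label{eq:U}
U=U(c):=n\sum_{i=0}^{L-1}(1-c)^i+k(1-c)^L=\frac nc-\Big(\frac nc-k\Big)(1-c)^L.
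\end{equation}
Let $\eps\leq 1/k$ be the reciprocal of an integer. In this section, the constants implied by $O(\eps)$ depend only on $n$, $k$ and $L$.

Set $D:=nL+k+2$ and $p:=L+k+1$. Divide the coordinates $1,\dots,D$ into consecutive intervals $I_0,\dots,I_p$, called {\em levels}. The levels $1,\dots,L$ are {\em large} and have $n$ coordinates each. The other levels are {\em small} and have one coordinate each. Define the {\em cost} $c_i$ of level $i$ to be $c$ if the level is large, and $\eps$ if it is small.

Let $\Lambda:=\eps^{-2p-1}$, and choose an integer $R\geq\eps^{-1}\log(p+1)$ such that $cR$ and $\eps R$ are integers. Define
\begin{equation*}
\chi_\nu:=R\Lambda^{D-\nu}, \qquad \eta_i:=\chi_{\min I_i}, \qquad Q_\nu:=\eta_i/\chi_\nu\quad(\nu\in I_i).
\end{equation*}
Thus $Q_\nu$ is an integer, and it equals 1 exactly when $\nu$ is the first coordinate of its level.

The system depends on two parameter vectors. The first is $\theta\in(0,1]^D$, where we require that $\theta_\nu=1$ whenever $Q_\nu>1$. We write $\rho_\nu:=2^{-1/\theta_\nu}$. The second is $t=(t_{\nu,q})$, with $1\leq\nu\leq D$, $1\leq q<Q_\nu$ and $t_{\nu,q}\in(0,1)$. We also set $t_{\nu,0}:=1$.

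For $0\leq i\leq p$, a map of {\em type} $i$ acts on the coordinate $x_\nu$ by
\begin{equation} \label{eq:maps}
x_\nu\mapsto\begin{cases}
\rho_\nu^{\chi_\nu}x_\nu & \mbox{if $\nu<\min I_i$},\\[1mm]
\displaystyle\rho_\nu^{\chi_\nu}x_\nu+\sum_{q=0}^{Q_\nu-1}t_{\nu,q}\sum_{l=1}^{\chi_\nu}b_{\nu,q,l}\,\rho_\nu^l & \mbox{if $\nu\in I_i$},\\[1mm]
\rho_\nu^{\chi_\nu+c_i\eta_i}x_\nu & \mbox{if $\nu>\max I_i$}.
\end{cases}
\end{equation}
There is one such map for each choice of the bits $b_{\nu,q,l}\in\{0,1\}$. So a map of type $i$ carries $\eta_i$ bits for each coordinate of $I_i$, and it contracts all later coordinates by an extra amount proportional to its cost. The maps of all types together form a lattice diagonal system, whose attractor we denote by $F=F_{\theta,t}$.

Finally, let $\beta_0:=0$, and $\beta_i:=1-(1-c)^{\min\{i-1,L\}}$ for $1\leq i\leq p$.

\begin{proposition} \label{prop:key}
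There exists $t$ such that the following hold for every $\theta$ as above.
\begin{enumerate}[(i)]
\item $\dim_H F\leq\max_i\sum_{\nu\in I_i}\theta_\nu+O(\eps)$.
\item $\sum_{i\ \mathrm{small}}\sum_{\nu\in I_i}\theta_\nu-O(\eps)\leq\ldim F\leq\theta_1+k+\theta_D+O(\eps)$.
\item $\udim F\geq\sum_i\sum_{\nu\in I_i}(\theta_\nu-\beta_i)_+-O(\eps)$.
\item If $(1+nk)\theta_D\leq U-k$, then $\udim F\leq\theta_1+U+O(\eps)$.
\end{enumerate}
\end{proposition}

\subsection{Covering estimates}

For a sequence of types $\tau\in\{0,\dots,p\}^\NN$, let $F_\tau$ be the set of points of $F$ having a coding whose $r$th map is of type $\tau_r$ for all $r$. The bits belonging to different coordinates are chosen independently, so $F_\tau$ is a Cartesian product $\prod_\nu F_{\tau,\nu}$. Put
\begin{equation*}
e_\nu=e_\nu(\tau,m):=m^{-1}\log N_m(F_{\tau,\nu}).
\end{equation*}
Below, $C$ denotes constants that do not depend on $\theta$, $t$, $\tau$ or $m$. All estimates are for sufficiently large $m$, uniformly in $\theta$, $t$ and $\tau$.

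The first $\lceil m/R\rceil$ terms of $\tau$ determine $F_\tau$ up to Hausdorff distance $C2^{-m}$, and they can be chosen in at most $C2^{\eps m}$ ways. Hence, for any family $\mathcal S$ of type sequences,
\begin{equation} \label{eq:union}
\frac1m\log N_m\Big(\bigcup_{\tau\in\mathcal S}F_\tau\Big)\leq\sup_{\tau\in\mathcal S}\sum_\nu e_\nu(\tau,m)+O(\eps).
\end{equation}

Fix $\tau$. For real $s\geq 0$ and $\nu\in I_i$, define
\begin{equation*}
f_i(s):=\eta_i\,\#\{r\leq s:\tau_r=i\}, \qquad G_\nu(s):=\chi_\nu\lfloor s\rfloor+\sum_{j<i}c_jf_j(s).
\end{equation*}
The maps in positions $r\leq s$ together contract coordinate $\nu$ by $\rho_\nu^{G_\nu(s)}$. A point of $F_{\tau,\nu}$ is therefore a sum over $r\geq 1$, whose $r$th term is $\rho_\nu^{G_\nu(r-1)}$ times the translation of the $r$th map. We make three observations about this sum, for $\nu\in I_i$.
\begin{enumerate}[(a)]
\item The sum over $s<r\leq s'$ takes at most $2^{f_i(s')-f_i(s)}$ values. Indeed, the exponent is the number of bits on which it depends.
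\item The values of the sum over $r>s$ can be covered by $C2^{(\theta_\nu m-G_\nu(s))_+}$ intervals of length $2^{-m}$. If $\theta_\nu=1$, this holds because they lie in an interval of length $Q_\nu 2^{-G_\nu(s)}$. Otherwise $Q_\nu=1$, and they have the form $\sum_{l>G_\nu(s)}b_l\rho_\nu^l$ with $b_l\in\{0,1\}$.
\item Suppose $\theta_\nu=1$ and all entries of $t$ lie in $2^{-K}\ZZ$. Then the sum over $s<r\leq s'$ takes at most $C2^{K+G_\nu(s')-G_\nu(s)}$ values. Indeed, it lies both in $2^{-K-G_\nu(s')}\ZZ$ and in an interval of length $Q_\nu2^{-G_\nu(s)}$.
\end{enumerate}
We combine these using $N_m(X+Y)\leq 2N_m(X)N_m(Y)$. The sums will be split at the positions
\begin{equation*}
\sigma_\nu:=m/\chi_\nu, \qquad s_i=s_i(m):=\sigma_{\max I_i}, \qquad s_{-1}:=0.
\end{equation*}
Note that $G_\nu(\sigma_\nu)\geq m-C$, and that
\begin{equation} \label{eq:slow}
f_j(xs_i)\leq\eta_jxs_i\leq xm/\Lambda \qquad\mbox{for $j>i$ and $x>0$}.
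\end{equation}
In particular, splitting at $s_i$ and using (a) and (b) gives
\begin{equation} \label{eq:supply}
me_\nu\leq f_i(s_i)+C, \qquad \nu\in I_i.
\end{equation}

\begin{lemma} \label{lem:Hausdorff}
Proposition \ref{prop:key}(i) holds for every $t$.
\end{lemma}

\begin{proof}
Fix $\tau$, and call level $i$ {\em active at $m$} if $e_\nu(\tau,m)>2\eps$ for some $\nu\in I_i$. Suppose a level $j>i$ is active at $m$, and put $s:=\eps\Lambda s_i(m)$. By \eqref{eq:slow}, $f_j(s)\leq\eps m$. So (a) and (b) force $G_\nu(s)<m$ for some $\nu\in I_j$, and hence $f_i(s)<m/c_i\leq m/\eps$. For $\eps^{-2}m\leq m'\leq\eps\Lambda m$ it follows that
\begin{equation*}
f_i(s_i(m'))\leq f_i(s)<\eps m'.
\end{equation*}
By \eqref{eq:supply}, level $i$ is not active at any such $m'$.

Now take a large $m_0$ and consider the $p+1$ scales $m_r:=\eps^{-2r}m_0$, $0\leq r\leq p$. Note that $m_p/m_0=\eps\Lambda$. Suppose at least two levels were active at each of them. By the previous paragraph, the least active levels at these scales would be $p+1$ distinct elements of $\{0,\dots,p-1\}$, which is impossible. So at some $m_r$ at most one level is active. Since $e_\nu\leq\theta_\nu+\eps$ by (b), this gives
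\begin{equation*}
\sum_\nu e_\nu(\tau,m_r)\leq\kappa+O(\eps), \qquad\mbox{where } \kappa:=\max_i\sum_{\nu\in I_i}\theta_\nu.
\end{equation*}
Sort the sequences $\tau$ according to $r$ and apply \eqref{eq:union}. This covers $F$ by $p+1$ families of cubes, the $r$th consisting of at most $2^{(\kappa+O(\eps))m_r}$ cubes of side $2^{-m_r}$. Letting $m_0\to\infty$ completes the proof.
\end{proof}

\begin{lemma} \label{lem:upper}
\begin{enumerate}[(i)]
\item If all entries of $t$ lie in $2^{-K}\ZZ$, where $K\leq\eps m$, then $m^{-1}\log N_m(F)\leq\theta_1+k+\theta_D+O(\eps)$.
\item If $(1+nk)\theta_D\leq U-k$, then $m^{-1}\log N_m(F)\leq\theta_1+U+O(\eps)$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:union} it is enough to bound $\sum_\nu e_\nu$ for a fixed $\tau$. We keep track of the accumulated cost by setting
\begin{equation*}
W_i:=\frac1m\sum_{j=0}^pc_jf_j(s_i), \qquad \omega_i:=\min\{1,W_i\}.
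\end{equation*}
The numbers $\omega_i$ are nondecreasing, and
\begin{equation} \label{eq:increment}
\omega_i-\omega_{i-1}=\min\{1-\omega_{i-1},\,W_i-W_{i-1}\}.
\end{equation}
Let $\nu\in I_i$. By \eqref{eq:slow} we have $f_j(s_{i-1})\leq\eps m$ for all $j\geq i$, and so $G_\nu(s_{i-1})\geq(\omega_{i-1}-O(\eps))m$. Splitting at $s_{i-1}$ and using (a) and (b), we obtain
\begin{equation} \label{eq:room}
e_\nu\leq(\theta_\nu-\omega_{i-1})_++O(\eps), \qquad \nu\in I_i.
\end{equation}
In particular, the small levels together contribute at most
\begin{equation} \label{eq:small}
\theta_1+k(1-\omega_L)+(\theta_D-\omega_L)_++O(\eps).
\end{equation}

(i) Let $i$ be a large level, and write $\delta_j:=(f_j(s_i)-f_j(s_{i-1}))/m$. For $\nu\in I_i$, split the sum at $s_{i-1}\leq\sigma_{\nu-1}<\sigma_\nu$. Apply (a) to the first and third parts, (c) to the second, and (b) to the last. (If $\nu=\min I_i$, the second part is empty; otherwise $\theta_\nu=1$.) Since $\chi_\nu\sigma_{\nu-1}=m/\Lambda$, the result is
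\begin{equation*}
e_\nu\leq\sum_{j<i}c_j\delta_j+\frac{f_i(\sigma_\nu)-f_i(\sigma_{\nu-1})}{m}+O(\eps).
\end{equation*}
The middle terms telescope when we sum over $\nu\in I_i$. As $n\leq k$ and $1\leq kc$, we get
\begin{equation*}
\sum_{\nu\in I_i}e_\nu\leq n\sum_{j<i}c_j\delta_j+\delta_i+O(\eps)\leq k(W_i-W_{i-1})+O(\eps).
\end{equation*}
By \eqref{eq:room} the same sum is at most $k(1-\omega_{i-1})+O(\eps)$, so by \eqref{eq:increment} it is at most $k(\omega_i-\omega_{i-1})+O(\eps)$. The large levels therefore contribute at most $k\omega_L+O(\eps)$. Adding \eqref{eq:small} proves (i).

(ii) Let $i$ be a large level and $\nu\in I_i$. From \eqref{eq:slow} and \eqref{eq:supply} we have $e_\nu\leq(W_i-W_{i-1})/c+O(\eps)$. Together with \eqref{eq:room}, this gives $e_\nu\leq y_i+O(\eps)$, where
\begin{equation*}
y_i:=\min\{1-\omega_{i-1},\,(W_i-W_{i-1})/c\}.
\end{equation*}
Since $c\leq 1$, \eqref{eq:increment} shows that $cy_i\leq\omega_i-\omega_{i-1}$. In view of \eqref{eq:small}, it remains to prove that
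\begin{equation} \label{eq:goal}
n\sum_{i=1}^Ly_i+k(1-\omega_L)+(\theta_D-\omega_L)_+\leq U.
\end{equation}

{\em Case 1.} Suppose $\omega_L<\theta_D$. Then $\sum_i y_i\leq\omega_L/c\leq k\theta_D$, so the left side of \eqref{eq:goal} is at most $k+(1+nk)\theta_D\leq U$.

{\em Case 2.} Suppose $\omega_L\geq\theta_D$. Define $U_L:=k$ and $U_{i-1}:=n+(1-c)U_i$. Then $U_0=U$, and $cU_i\leq n$ for all $i$ by induction. Hence
\begin{equation*}
ny_i+U_i(1-\omega_i)\leq(n-cU_i)y_i+U_i(1-\omega_{i-1})\leq U_{i-1}(1-\omega_{i-1}).
\end{equation*}
Summing over $i=1,\dots,L$ yields \eqref{eq:goal}.
\end{proof}

\begin{lemma} \label{lem:lower}
\begin{enumerate}[(i)]
\item For every $t$, $m^{-1}\log N_m(F)\geq\sum_{i\ \mathrm{small}}\sum_{\nu\in I_i}\theta_\nu-O(\eps)$.
\item Let $t'$ have dyadic rational entries. There are parameters $t^{(m)}\to t'$, not depending on $\theta$, such that for all $m\geq m_0(t')$ and all $\theta$,
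\begin{equation*}
\frac1m\log N_m(F_{\theta,t^{(m)}})\geq\sum_i\sum_{\nu\in I_i}(\theta_\nu-\beta_i)_+-O(\eps).
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x_0,\dots,x_p\in[0,1]$, put $J_i:=\lceil x_im/\eta_i\rceil$. Let $\tau$ begin with a run of $J_0$ terms equal to $0$, followed by a run of $J_1$ terms equal to $1$, and so on. For $\nu\in I_i$, the value of $G_\nu$ just before the $i$th run is
\begin{equation} \label{eq:start}
\Gamma_\nu:=\sum_{j<i}(\chi_\nu+c_j\eta_j)J_j=m\Big(c\sum_{j<i,\ j\ \mathrm{large}}x_j+O(\eps)\Big).
\end{equation}
We set all bits outside these runs equal to zero, and aim for the estimate
\begin{equation} \label{eq:run}
me_\nu\geq\min\{\eta_iJ_i,\,(\theta_\nu m-\Gamma_\nu)_+\}-\eps m, \qquad \nu\in I_i.
\end{equation}
If $Q_\nu=1$, then $F_{\tau,\nu}$ contains all sums $\sum b_l\rho_\nu^l$ over $\Gamma_\nu<l\leq\Gamma_\nu+\eta_iJ_i$ with $b_l\in\{0,1\}$. Since $\rho_\nu\leq 1/2$, those which use only indices $l\leq\theta_\nu m$ are $2^{-m}$-separated. So in this case \eqref{eq:run} holds for every $t$. Taking $x_i=1$ for the small levels and $x_i=0$ for the large ones proves (i).

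For (ii), take $x_i=1$ for the small levels and $x_i=(1-c)^{i-1}$ for the large ones. Then $x_i\geq 1-\beta_i$, and \eqref{eq:start} reads $\Gamma_\nu=(\beta_i+O(\eps))m$. So it suffices to arrange \eqref{eq:run} for the coordinates with $Q_\nu>1$. Let the entries of $t'$ lie in $2^{-K}\ZZ$. For such a coordinate $\nu\in I_i$, put $z:=2^{-\chi_\nu J_i}$ and
\begin{equation*}
t^{(m)}_{\nu,q}:=t'_{\nu,q}+z^q, \qquad 1\leq q<Q_\nu.
\end{equation*}
For large $m$ these numbers lie in $(0,1)$, and $z\leq 2^{-K}$. The $i$th run shows that $F_{\tau,\nu}$ contains all numbers
\begin{equation*}
2^{-\Gamma_\nu}z\left(\sum_{q=0}^{Q_\nu-1}t'_{\nu,q}B_q+\sum_{q=1}^{Q_\nu-1}B_qz^q\right), \qquad B_q\in\{0,1,\dots,z^{-1}-1\}.
\end{equation*}
Restrict to $B_1<2^{-K}/z$. Then the first sum lies in $2^{-K}\ZZ$ and the second in $[0,2^{-K})$. So the number determines the second sum, hence $B_1,\dots,B_{Q_\nu-1}$, and then $B_0$. As $z^{Q_\nu}=2^{-\eta_iJ_i}$, we have found $2^{\eta_iJ_i-K}$ distinct points of $F_{\tau,\nu}$ in $2^{-\Gamma_\nu-\eta_iJ_i}\ZZ$. This gives \eqref{eq:run} for large $m$.
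\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Replacing $t$ by $t'$ moves the point with a given coding by at most $C|t-t'|$. So $N_m(F_{\theta,t})$ and $N_m(F_{\theta,t'})$ agree up to a constant factor when $|t-t'|<2^{-m}$.

For $M\in\NN$, let $\mathcal A_M$ be the union of the open balls of radius $2^{-m}$ about the parameters with entries in $2^{-K}\ZZ$, over all $K$ and all $m\geq\max\{M,K/\eps\}$. Let $\mathcal B_M$ be the union of the open balls of radius $2^{-m}$ about the parameters $t^{(m)}$ of Lemma \ref{lem:lower}(ii), over all dyadic $t'$ and all $m\geq\max\{M,m_0(t')\}$. These sets are open and dense in the parameter cube, and they do not depend on $\theta$. By Baire's theorem some $t$ belongs to all of them.

For this $t$, the bounds in Lemmas \ref{lem:upper}(i) and \ref{lem:lower}(ii) each hold for infinitely many $m$. The bounds in Lemmas \ref{lem:upper}(ii) and \ref{lem:lower}(i) hold for all large $m$. This proves (ii)--(iv), and (i) is Lemma \ref{lem:Hausdorff}.
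\end{proof}

\subsection{Attaining a prescribed triple}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
Put $g:=u-\ell$ and $\varphi:=\ell-h-(k-n)\in(0,1]$. By \eqref{eq:U} we have $U(n/k)=k$, while \eqref{eq:realize} says that $U(1/k)>k+g$. By continuity, there is a rational $c\in[1/k,n/k]$ such that $b^*:=U(c)-k-g$ satisfies
\begin{equation*}
0<b^*<\min\left\{\frac{\varphi}{2},\ \frac{g}{2(1+nk)}\right\}.
\end{equation*}
Consider the parallelogram
\begin{equation*}
P:=\{(a,b): |a+b-\varphi|\leq b^*/4,\ |b-b^*|\leq b^*/4\}.
\end{equation*}
For $(a,b)\in P$ we have $a,b\in(0,1)$ and $(1+nk)b\leq U-k$. Let $\eps$ be small, take $t$ from Proposition \ref{prop:key}, and let $\theta:=(a,1,\dots,1,b)$.

Number the maps \eqref{eq:maps} by $\iota=0,\dots,M-1$, in a way that does not depend on $(a,b)$. Add one more coordinate, on which map $\iota$ acts by $x\mapsto(x+2\iota)/B$, where $B\geq 2M$ and $\log M/\log B\leq\eps$. The new system is strongly separated. Its attractor $F_{a,b}$ projects onto $F$, and it lies in the product of $F$ with a self-similar set of dimension at most $\eps$. So each of the three dimensions has changed by at most $\eps$. The maps of type 1 show that $F$ contains an $n$-dimensional cube. Hence, by Proposition \ref{prop:key}, the dimension triple $(h_0,\ell_0,u_0)$ of $F_{a,b}$ satisfies
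\begin{equation*}
n\leq h_0\leq n+O(\eps), \qquad \ell_0=a+k+b+O(\eps), \qquad u_0=a+U+O(\eps).
\end{equation*}

We claim that this triple is continuous in $(a,b)$. Coordinates $1$ and $D$ of a point of $F_{a,b}$ have the form $\sum_l b_l2^{-l/a}$ and $\sum_l b_l'2^{-l/b}$, where the digits $b_l,b_l'\in\{0,1\}$ depend only on the coding. The other coordinates do not depend on $(a,b)$. Since $a,b<1$, keeping the digits and changing $(a,b)$ to $(a',b')$ defines a bijection $F_{a,b}\to F_{a',b'}$. This map and its inverse are H\"older with exponent $\min\{a/a',a'/a,b/b',b'/b\}$, which proves the claim.

It follows that the functions
\begin{align*}
\Phi_1&:=(\ell_0-h_0)-(\ell-h)=a+b-\varphi+O(\eps),\\
\Phi_2&:=(u-\ell)-(u_0-\ell_0)=b-b^*+O(\eps)
\end{align*}
are continuous on $P$. If $\eps$ is small enough, they have a common zero by the Poincar\'e--Miranda theorem, and also $h_0<h$. At this zero,
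\begin{equation*}
(h,\ell,u)=(h_0,\ell_0,u_0)+(e,e,e) \qquad\mbox{with } 0<e\leq h-n.
\end{equation*}
Let $j:=\lfloor h-n\rfloor+1$, and let $E$ be the product of $j$ copies of a central self-similar Cantor set of dimension $e/j<1$. Then $F_{a,b}\times E$ has dimension triple $(h,\ell,u)$. It is the attractor of the product system, which is strongly separated and lattice diagonal. The number of coordinates used is
\begin{equation*}
D+1+j\leq nL+(k+h-n)+4<\ell+nL+4.
\end{equation*}
On any remaining coordinates of $\RR^d$, let every map act by $x\mapsto x/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $g:=u-\ell$ and $V:=d^2/(h\ell)$. By \eqref{eq:main} we have $h\ell>52d$, and so $h>52$. Also $1<d/h<V$. We apply Theorem \ref{thm:realize} with $L:=\lceil 4g/h\rceil$.

{\em Case 1.} Suppose $L=1$. Take $n:=\lfloor g\rfloor+2\leq h/4+2<h$. Condition \eqref{eq:realize} reads $g<n-1$, which holds, and $\ell+n+4\leq u+6\leq d$.

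{\em Case 2.} Suppose $L\geq 2$. Then $L-1<4g/h$ and $h/8<g/L\leq h/4$. Put
\begin{equation*}
x:=\frac{16d}{h\ell}<\frac12, \qquad n:=\left\lfloor\frac{(1+2x)g}{L}\right\rfloor+2.
\end{equation*}
Then $h/8+1<n\leq h/2+2<h$. It follows that $k\geq n+\ell-h-1>\ell/8$, and so $(L-1)/(2k)<x$. Hence
\begin{equation*}
(n-1)k\big(1-(1-1/k)^L\big)\geq(n-1)L\Big(1-\frac{L-1}{2k}\Big)>g(1+2x)(1-x)\geq g,
\end{equation*}
which is \eqref{eq:realize}. Furthermore,
\begin{equation*}
\ell+nL+4\leq u+2xg+2L+4\leq u+32V+16V+4V\leq d.
\end{equation*}

This proves the first statement. The points of $\Delta_d$ which violate \eqref{eq:main} form a set of volume at most
\begin{equation*}
d^3\int_0^1\!\!\int_0^1\min\left\{1,\frac{52}{d\,y_1y_2}\right\}\mathrm{d}y_1\,\mathrm{d}y_2=O(d^2\log^2d).
\end{equation*}
Since $\vol(\Delta_d)=d^3/6$, the second statement follows.
\end{proof}

\section{Proof of Theorem \ref{thm:threshold}} \label{sec:threshold}

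We prove a slightly stronger version of part (i).

\begin{theorem} \label{thm:projections}
Let $F\subset\RR^d$ be the attractor of a lattice diagonal system. If the projection of $F$ onto each coordinate axis has Hausdorff dimension less than $1$, then $\ldim F=\udim F$.
\end{theorem}

For a word $w$, write the $j$th coordinate of $\phi_w$ as $x\mapsto\lambda_j(w)x+a_j(w)$, and let $\lambda_*$ be the least contraction ratio of a single map in any coordinate. In the next lemma and in the proof of Theorem \ref{thm:projections}, the constants implied by $O(\cdot)$ depend only on the system.

\begin{lemma} \label{lem:iterate}
Assume the hypothesis of Theorem \ref{thm:projections}. Let $J\subset\{1,\dots,d\}$, and let $S$ be a set of nonempty words of length $O(m)$ such that $\lambda_j:=\lambda_j(w)$ is independent of $w\in S$ for each $j$, and the vectors $(a_j(w))_{j\in J}$ are distinct. Then, as $M\to\infty$, there are sets $S(M)\subset S^M$ with
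\begin{equation*}
\log\#S(M)\geq M\big(\log\#S-O(\log m)\big)-o(M),
\end{equation*}
such that any distinct $v,v'\in S(M)$ satisfy $|a_j(v)-a_j(v')|\geq(1+\diam F)\lambda_j^M$ for some $j\in J$.
\end{lemma}

\begin{proof}
Suppose $wv,w'v'\in S^M$, where $w,w'\in S$, and $a_j(wv)=a_j(w'v')$ for all $j\in J$. Then
\begin{equation*}
\frac{a_j(w)-a_j(w')}{\lambda_j}=a_j(v')-a_j(v), \qquad j\in J.
\end{equation*}
Here $\lambda_j=r_j^N$ with $N=O(m)$, and the two sides are representations as in Lemma \ref{lem:junction}, with a set $A$ depending only on the system. So, given $w$, there are at most $m^{O(1)}$ possibilities for $w'$. By induction on $M$, the map $v\mapsto(a_j(v))_{j\in J}$ is at most $m^{O(M)}$-to-one on $S^M$. Thus, if $v$ is uniformly distributed on $S^M$ and $Y_j:=a_j(v)$, then
\begin{equation} \label{eq:exact}
H\big((Y_j)_{j\in J}\big)\geq M\big(\log\#S-O(\log m)\big).
\end{equation}

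Let $Z_j:=\lfloor Y_j/\lambda_j^M\rfloor$, and let $\mu_j$ be the self-similar measure obtained by choosing the maps $x\mapsto\lambda_jx+a_j(w)$, $w\in S$, with equal probabilities. It is exact dimensional \cite{FH}, and $Y_j$ is within $O(\lambda_j^M)$ of a random variable with law $\mu_j$. Hence
\begin{equation*}
H(Z_j)=M\log(1/\lambda_j)\dim_H\mu_j+o(M).
\end{equation*}
Since $\mu_j$ is supported on a coordinate projection of $F$, we have $\dim_H\mu_j<1$. So by Theorem \ref{thm:entropy}, $H(Y_j)$ satisfies the same asymptotic formula. As $Z_j$ is a function of $Y_j$, it follows that $H(Y_j\,|\,Z_j)=o(M)$ for each $j\in J$.

Therefore \eqref{eq:exact} holds for $(Z_j)_{j\in J}$ as well, up to an error $o(M)$. This gives the same lower bound for the logarithm of the number of values of this integer vector. A fixed proportion of these values are at mutual distance at least $2+\diam F$ in the maximum norm. Choosing one word for each of them gives $S(M)$.
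\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projections}]
Fix a large $m$. Take a maximal $2^{-m}$-separated subset of $F$, and choose one coding $\omega$ for each of its points. Let $T_j$ be the least $s$ with $\lambda_j(\omega_1\cdots\omega_s)\leq 2^{-m}$. There are only $m^{O(1)}$ possibilities for the numbers $T_1,\dots,T_d$ together with the linear parts of the prefixes of these lengths. We keep the codings for which these data take their most frequent value, and renumber the coordinates so that $T_0:=0\leq T_1\leq\dots\leq T_d$.

For $1\leq i\leq d$, consider the words $w=\omega_{T_{i-1}+1}\cdots\omega_{T_i}$ that occur, and let $S_i$ contain one such word for each value of $(a_j(w))_{j\geq i}$. The words in $S_i$ have common contraction ratios $\lambda_{i,j}$, and
\begin{equation} \label{eq:ratios}
\prod_{i\leq j}\lambda_{i,j}\geq\lambda_*2^{-m}, \qquad 1\leq j\leq d.
\end{equation}
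The $d$ vectors $(a_j(w))_{j\geq i}$ associated with $\omega$ determine $a_j(\omega_1\cdots\omega_{T_j})$ for every $j$. So they determine the point coded by $\omega$ up to $O(2^{-m})$, and hence
\begin{equation*}
\sum_i\log\#S_i\geq\log N_m(F)-O(\log m).
\end{equation*}

Apply Lemma \ref{lem:iterate} to each $S_i$ with $J=\{i,\dots,d\}$. (If $T_{i-1}=T_i$, let $S_i(M)$ consist of the empty word.) Consider the concatenations $v_1\cdots v_d$ with $v_i\in S_i(M)$, and suppose two of them first differ in $v_i$. Then, in some coordinate $j\geq i$, their cylinders in $F$ are at distance at least $\prod_{i'\leq i}\lambda_{i',j}^M$. By \eqref{eq:ratios}, this is at least $(\lambda_*2^{-m})^M$. Letting $M\to\infty$, we conclude that
\begin{equation*}
\ldim F\geq\frac{\log N_m(F)-O(\log m)}{m+\log(1/\lambda_*)}.
\end{equation*}
The upper limit of the right side as $m\to\infty$ is $\udim F$.
\end{proof}

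\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Statement (i) follows from Theorem \ref{thm:projections}, since projections do not increase Hausdorff dimension.

For (ii), we may assume $\delta<1$. Apply Proposition \ref{prop:key} with $n=k=2$, $L=1$ and $c=1/2$. The levels are then $\{1\},\{2,3\},\{4\},\{5\},\{6\}$, with $\beta_0=\beta_1=0$ and $\beta_2=\beta_3=\beta_4=1/2$. For $\theta:=(1,\delta/2,1,1,1,\delta/4)$ we obtain
\begin{gather*}
\dim_HF\leq 1+\delta/2+O(\eps),\\
\ldim F\leq 3+\delta/4+O(\eps), \qquad \udim F\geq 3+\delta/2-O(\eps).
\end{gather*}
Taking $\eps$ small enough completes the proof.
\end{proof}

\end{document}
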